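\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Eee}{\mathscr{E}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\sats}{\models}
\newcommand{\sub}{\subseteq}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A diagonal proof of periodicity\\ in the cumulative hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We work in $\ZF$. Goldberg and Schlutzenberg proved that a non-trivial
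elementary embedding
\[ j:V_\alpha\to V_\alpha \]
is definable from parameters over $V_\alpha$ exactly when $\alpha$ is odd.
We give a short proof of their theorem, including the uniformity of the
definition and the optimality of its parameter.

Non-definability comes from one diagonalization, of length the critical point
of $j$, which serves for limit and successor ranks alike. It applies the
elementarity of $j$ to a single recursion equation, and involves no other
embeddings, no minimization of critical points and no ultrafilters.
\end{abstract}

\section{Introduction}

The \emph{cumulative hierarchy} starts at $V_0=\emptyset$, takes unions at
limits, and performs the same operation $V_{\alpha+1}=\mathcal{P}(V_\alpha)$ at
every successor step. Nothing in this definition separates the even stages
from the odd ones. They are separated, however, by large cardinals, in the
form of non-trivial elementary embeddings
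\[ j:V_\alpha\to V_\alpha, \]
known as \emph{rank-to-rank} embeddings.

Kunen \cite{kunen} showed that the Axiom of Choice $\AC$ rules out such a $j$
when $\alpha=\lambda+2$, and also rules out a non-trivial elementary
$j:V\to V$. Without $\AC$, the case $\alpha=\lambda+2$ is consistent relative
to $\ZFC+I_0$, by Schlutzenberg \cite{consistency}. One restriction does hold
in $\ZF$ alone: by Suzuki \cite{suzuki}, a non-trivial elementary $j:V\to V$
cannot be definable from parameters. Whether the same is true over $V_\alpha$
depends on the parity of $\alpha$. Call an ordinal \emph{even} if it has the
form $\lambda+2n$, where $n<\omega$ and $\lambda$ is $0$ or a limit, and
\emph{odd} otherwise.

\begin{tm}[Goldberg, Schlutzenberg \cite{GS}]\label{tm:main}
Assume $\ZF$, and let $j:V_\alpha\to V_\alpha$ be elementary and not the
identity. Then $j$ is definable from parameters over $V_\alpha$ iff $\alpha$
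is odd.

Moreover, if $\alpha=\eta+1$ is odd, then $j$ is definable over $V_\alpha$ from
$j[V_\eta]=\{j(x):x\in V_\eta\}$, by a formula independent of $\alpha$ and $j$,
and $j$ is not definable over $V_\alpha$ from any element of $V_\eta$.
\end{tm}

Our purpose is to give a simpler proof. It is completed at the end of
\S\ref{sec:def}, and assumes only the standard facts listed in
\S\ref{subsec:basic}.

In \S\ref{sec:diag} we show that $j$ is never definable from an element of its
range together with an element of some $V_\beta$, where $\beta<\alpha$. This is
the new step. Given a supposed definition, we build a set $A$ by recursion so
that the definition gives the wrong value for $j(A)$. In \S\ref{sec:def} we
carry out the induction which produces the period $2$. In \S\ref{sec:related}
we record some by-products.

We now describe the earlier proofs, and what is taken from them.\footnote{Numbered
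references to \cite{GS} are to the arXiv version dated November 15, 2020.}
The limit case is due to Schlutzenberg \cite{notes}. The proof of
non-definability in \cite[Theorems 3.3, 3.11]{GS} follows Suzuki: among all the
elementary embeddings defined by a given formula, one selects an embedding with
least critical point. Because full elementarity is not expressed by one formula,
one must then track, for every $n$, the parameters which define
$\Sigma_n$-elementary maps, and intersect these sets inside a suitably coded
family. Goldberg's proof for even successors \cite[\S3.3]{even} shows instead
that an ultrafilter derived from $j$ would belong to its own ultrapower, and
draws on the theory of the Ketonen order. A later and stronger non-definability
theorem \cite[\S3]{continuum}, which like ours allows parameters from the range
of $j$, uses Vop\v{e}nka's theorem on $\HOD$ and a partition into stationary
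sets. None of these tools is needed below.

The recursion in \S\ref{sec:diag} is modelled on the fixed point argument
behind the strictness of Goldberg's Lipschitz order on ultrafilters
\cite[Corollary 3.4.29]{UA}, itself a transfinite form of a classical argument
about contractions; see also \cite[\S2]{kaplan}, and
\cite[\S3.3]{products} for a related strictness theorem without countable
completeness. Our contribution is to apply such a recursion directly to a
definition of $j$. The idea of the induction in \S\ref{sec:def}, namely to
recover $y$ from $j(y)$ and a restriction of $j$, belongs to Goldberg and
Schlutzenberg \cite[Lemmas 3.9, 4.4, 4.7]{GS}. We only streamline it, removing
the coded families, the cofinality property, the generalized canonical
extension and the ultrapowers.

\subsection{Notation and basic facts}\label{subsec:basic}

The background theory is $\ZF$. We write $\Eee(V_\alpha)$ for the set of
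elementary maps $V_\alpha\to V_\alpha$, including the identity, and $j[X]$ and
$j^{-1}[X]$ for pointwise image and preimage. For $X\sub V_\alpha$, the
structure $(V_\alpha,X)$ has the relation $\in$ and a predicate for $X$.

As in \cite{GS}, ordered pairs are Quine--Rosser pairs \cite{quine}. Let
$\sigma(u)=u+1$ for $u\in\omega$ and $\sigma(u)=u$ otherwise, and put
\[ \pair{x}{y}=\{\sigma[u]:u\in x\}\cup\{\sigma[u]\cup\{0\}:u\in y\}. \]
This operation is injective and $\Sigma_0$-definable, and every infinite
$V_\beta$ is closed under it. So relations and functions on an infinite
$V_\beta$ are elements of $V_{\beta+1}$.

We use the following standard facts.
\begin{enumerate}
\item[(a)] Let $j\in\Eee(V_\alpha)$. Then $j(V_\beta)=V_{j(\beta)}\supseteq V_\beta$
for all $\beta<\alpha$. In particular, $B\sub V_\beta$ implies
$j^{-1}[B]\sub V_\beta$, so $V_\alpha$ is closed under $B\mapsto j^{-1}[B]$.
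If $j\neq\id$ then there is a least ordinal moved by $j$, denoted $\crit(j)$,
and $\omega<\crit(j)<\alpha$.

\item[(b)] The set $V_\beta$ is definable over $V_{\beta+1}$, as its
$\sub$-largest element. So if $j\in\Eee(V_{\beta+1})$ then $j(V_\beta)=V_\beta$,
and by relativizing formulas,
$j\rest V_\beta:(V_\beta,X)\to(V_\beta,j(X))$ is elementary for each
$X\sub V_\beta$.

\item[(c)] There is one formula in $e,X,Y$ which, over $V_{\eta+1}$ for any
infinite $\eta$, expresses ``$e:(V_\eta,X)\to(V_\eta,Y)$ is elementary''.
Indeed, a finite assignment $x_0,\ldots,x_{n-1}\in V_\eta$ is coded by
$\{\pair{i}{u}:i<n,\ u\in x_i\}\in V_\eta$, so the satisfaction relation of
$(V_\eta,X)$ is an element of $V_{\eta+1}$, where Tarski's clauses identify it.
\end{enumerate}

\section{Non-definability by diagonalization}\label{sec:diag}

Parity plays no role in this section.

\begin{tm}\label{tm:diag}
Let $j\in\Eee(V_\alpha)$ with $j\neq\id$. Let $a\in V_\alpha$ and
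$s\in V_\beta$, where $\beta<\alpha$. Then $j$ is not definable over $V_\alpha$
from the parameters $j(a)$ and $s$.
\end{tm}

\begin{proof}
Let $\kappa=\crit(j)$. We may assume $\kappa\leq\beta$, so every subset of
$\kappa\times V_\beta$ is in $V_\alpha$. For a set $B$ and an ordinal $\xi$,
write $B|\xi=\{\pair{\zeta}{t}\in B:\zeta<\xi\}$. Since
$j(\pair{\xi}{t})=\pair{\xi}{j(t)}$ whenever $\xi<\kappa$, we have
\begin{equation}\label{eqn:recover}
j^{-1}\bigl[j(A)|\kappa\bigr]=A\quad\text{for every }A\sub\kappa\times V_\beta.
\end{equation}

Suppose $j$ is definable from $j(a)$ and $s$. Then so is the map
$B\mapsto j(j^{-1}[B])$, so there is a formula $\psi$ such that for all
$B\in V_\alpha$,
\begin{equation}\label{eqn:psi}
V_\alpha\sats\psi(j(a),\kappa,s,B)\iff\pair{\kappa}{s}\in j(j^{-1}[B]).
\end{equation}
Working in $V$, define $A\sub\kappa\times V_\beta$ by recursion on the first
coordinate, so that for all $\xi<\kappa$ and $t\in V_\beta$,
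\begin{equation}\label{eqn:diag}
\pair{\xi}{t}\in A\iff V_\alpha\sats\neg\psi(a,\xi,t,A|\xi).
\end{equation}
That (\ref{eqn:diag}) holds for all such $\xi,t$ is a first-order statement in
$V_\alpha$ about $A,a,\kappa,V_\beta$. Apply $j$ to this statement. Since
$\kappa<j(\kappa)$ and $s\in j(V_\beta)$, we may then take $\xi=\kappa$ and
$t=s$, and we get
\begin{align*}
\pair{\kappa}{s}\in j(A)
&\iff V_\alpha\sats\neg\psi\bigl(j(a),\kappa,s,j(A)|\kappa\bigr)\\
&\iff\pair{\kappa}{s}\notin j\bigl(j^{-1}[j(A)|\kappa]\bigr)
  &&\text{by (\ref{eqn:psi})}\\
&\iff\pair{\kappa}{s}\notin j(A)
  &&\text{by (\ref{eqn:recover})},
\end{align*}
a contradiction.
\end{proof}

\section{Definability at the odd ranks}\label{sec:def}

We show that if $\eta$ is even and $j:(V_\eta,X)\to(V_\eta,Y)$ is elementary,
then $j$ and $X$ determine $Y$.

\subsection{The limit case}

Here the argument is classical.

\begin{lem}\label{lem:limit}
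Let $\lambda$ be a limit and $j:(V_\lambda,X)\to(V_\lambda,Y)$ be elementary.
Then $Y=\bigcup_{\beta<\lambda}j(X\cap V_\beta)$.
\end{lem}

\begin{proof}
We have $j(X\cap V_\beta)=Y\cap j(V_\beta)$ and $V_\beta\sub j(V_\beta)$ for
each $\beta<\lambda$.
\end{proof}

\subsection{The successor case}

The two parts of the next lemma will give non-definability at rank $\beta+1$
and definability at rank $\beta+2$, respectively.

\begin{lem}\label{lem:succ}
Let $j\in\Eee(V_{\beta+1})$, and suppose $j\rest V_\beta$ is definable over
$V_\beta$ from $s\in V_\beta$. Then there is a function $F$, definable over
$V_{\beta+1}$ without parameters, such that for all $y\in V_{\beta+1}$:
\begin{enumerate}
\item\label{item:inverse} $F(j(y),s)=y$.
\item\label{item:unique} If $j:(V_{\beta+1},X)\to(V_{\beta+1},Y)$ is elementary,
then
\[ y\in Y\iff s\in j\bigl(\{t\in V_\beta:F(y,t)\in X\}\bigr). \]
\end{enumerate}
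\end{lem}

\begin{proof}
Fix $\varphi$ such that $j(x)=w\iff V_\beta\sats\varphi(s,x,w)$ for all
$x,w\in V_\beta$. For $y\in V_{\beta+1}$ and $t\in V_\beta$ let
\[ F(y,t)=\{x\in V_\beta:\exists w\in y\ [V_\beta\sats\varphi(t,x,w)]\}. \]
Then $F(y,s)=j^{-1}[y]$, which gives part \ref{item:inverse}. For part
\ref{item:unique}, elementarity gives
\[ j\bigl(\{t\in V_\beta:F(y,t)\in X\}\bigr)=\{t\in V_\beta:F(j(y),t)\in Y\}, \]
and by part \ref{item:inverse}, $s$ belongs to this set iff $y\in Y$.
\end{proof}

\begin{tm}\label{tm:odd}
Let $\eta$ be infinite and even, and $j\in\Eee(V_{\eta+1})$. Then for each
$X\sub V_\eta$, the set $j(X)$ is the unique $Y\sub V_\eta$ such that
\[ j\rest V_\eta:(V_\eta,X)\to(V_\eta,Y) \]
is elementary. Hence $j$ is definable over $V_{\eta+1}$ from $j\rest V_\eta$,
by a formula independent of $\eta$ and $j$.
\end{tm}

\begin{proof}
We use induction on $\eta$. By (b), $j(X)$ is such a $Y$, and by (c), the last
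sentence follows once we have uniqueness. If $\eta$ is a limit, uniqueness holds
by Lemma \ref{lem:limit}. Otherwise $\eta=\beta+1$ with $\beta$ odd. By
induction, $j\rest V_\beta$ is definable over $V_\beta$ from a parameter, so
uniqueness holds by part \ref{item:unique} of Lemma \ref{lem:succ}, applied to
$j\rest V_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
By (a), $\alpha>\omega$.

Suppose $\alpha=\eta+1$ is odd. The map $j\rest V_\eta\in V_\alpha$ is the unique
$\in$-isomorphism of $V_\eta$ onto $j[V_\eta]$, since transitive sets are rigid.
So by Theorem \ref{tm:odd}, $j$ is uniformly definable over $V_\alpha$ from
$j[V_\eta]$. By Theorem \ref{tm:diag}, it is not definable from any
$s\in V_\eta$.

Suppose $\alpha$ is a limit. Then every parameter lies in some $V_\beta$ with
$\beta<\alpha$, so $j$ is not definable from parameters, by Theorem
\ref{tm:diag}.

Finally suppose $\alpha=\beta+1$ is even. By Theorem \ref{tm:odd},
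$j\rest V_\beta$ is definable over $V_\beta$ from some $s\in V_\beta$. By Lemma
\ref{lem:succ}, every $p\in V_\alpha$ equals $F(j(p),s)$. So a definition of $j$
from $p$ would yield a definition from $j(p)$ and $s$, contradicting Theorem
\ref{tm:diag}.
\end{proof}

\section{Related results and a question}\label{sec:related}

Nothing in this section is needed for Theorem \ref{tm:main}.

\begin{rem}
With $V$ in place of $V_\alpha$, the proof of Theorem \ref{tm:diag} is a proof
of Suzuki's theorem, and it does not require the fact that
$\Sigma_1$-elementary maps $V\to V$ are fully elementary.

It also gives part 1 of \cite[Theorem 5.9]{GS}: if $\eta<\delta$ are limits and
$j:V_\eta\to V_\delta$ is elementary and $\in$-cofinal, then $j$ is not definable
from parameters over $V_\delta$. For by cofinality, $j$ has a critical point
$\kappa$, we have $j^{-1}[B]\in V_\eta$ for all $B\in V_\delta$, and any
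parameter $s$ lies in $j(V_\beta)$ for some $\beta\in[\kappa,\eta)$. Now repeat
the proof, reading (\ref{eqn:psi}) in $V_\delta$ and (\ref{eqn:diag}) in
$V_\eta$.
\end{rem}

Goldberg and Schlutzenberg \cite[\S7]{GS} ask whether partially elementary maps
at even successor ranks can be definable, and if so, how the complexity of the
definition is related to the degree of elementarity. Counting quantifiers in
(\ref{eqn:diag}) gives a bound.

\begin{prop}
Let $\eta$ be infinite and even, let $n\geq1$, and let
$j:V_{\eta+2}\to V_{\eta+2}$ be $\Sigma_{n+1}$-elementary, with $j\neq\id$. Then
$j$ is not $\Sigma_n$-definable from parameters over $V_{\eta+2}$.
\end{prop}

\begin{proof}
Let $\beta=\eta+1$. Being the $\sub$-largest set is a $\Pi_1$ property, so
$j(V_\beta)=V_\beta$ and $j\rest V_\beta\in\Eee(V_\beta)$. This restriction is
not the identity, since otherwise $j$ would fix every subset of $V_\beta$; let
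$\kappa$ be its critical point. By Theorem \ref{tm:odd} it is definable over
$V_\beta$ from some $s$. Define $F$ as in Lemma \ref{lem:succ}. Then
$F(B,s)=j^{-1}[B]$ for all $B\sub V_\beta$, and the graph of $F$ is $\Sigma_0$
in the parameter $V_\beta$.

Suppose a $\Sigma_n$ formula $\chi(p,\cdot,\cdot)$ defines $j$. Let
$\psi(b,\xi,t,B)$ be
\[ \exists q,C,D\ \bigl[q=F(b,t)\wedge C=F(B,t)\wedge\chi(q,C,D)
   \wedge\pair{\xi}{t}\in D\bigr]. \]
This is $\Sigma_n$ in the parameter $V_\beta$, and satisfies (\ref{eqn:psi})
with $a=p$. Define $A$ by (\ref{eqn:diag}). The statement that (\ref{eqn:diag})
holds for all $\xi<\kappa$ and $t\in V_\beta$ is a universally quantified
Boolean combination of $\Sigma_n$ formulas, hence $\Pi_{n+1}$. So $j$ preserves
it, and we reach the same contradiction as before.
\end{proof}

The proposition does not decide whether a non-trivial $\Sigma_1$-elementary map
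$V_{\eta+2}\to V_{\eta+2}$ can have a definition of higher complexity.

\end{document}
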